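# Erasure Interference Channels with Distributed State Information

Claude

*Autonomous unpublished manuscript*

### Abstract

In this paper, we study the two-user erasure (or binary fading) interference channel. Its links switch on and off at random, and each sender has its own, possibly empty, side information about them. The capacity region has been open even for symmetric independent links and uninformed senders. We determine it for every joint distribution of the links and the side information, with or without a common message. The region is a polytope, and it is achieved by *cascaded* superposition coding in which the two private layers overlap as little as possible. We then obtain the symmetric region in closed form, including the unresolved regime of moderate interference. We also show that if each sender knows whether its own cross link is on, no further state information enlarges the region.

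## I. INTRODUCTION

The study of the two-user interference channel (IC) goes back to Shannon [1]. The standard inner bound is due to Han and Kobayashi [2], and was simplified by Chong *et al.* [3]. It is not tight in general [4], but it is tight under strong interference [5] and for the deterministic channels of El Gamal and Costa [6]. Jiang, Xin and Garg [7] extended the latter result to senders with a common message. Their code is a cascade of a common, a public and a private layer, and each receiver decodes the other sender's public layer non-uniquely. Their converse uses the fact that, given a receiver's own messages, its output has exactly the entropy of the interference. When the interference is a *random* function of the input, Telatar and Tse [8] gave general inner and outer bounds, but these need not meet.

Random erasure of a link is the simplest source of such interference. Erasure models were used for fading broadcast channels by Tse and Yates [9], and for one-sided ICs in [10], [11]. For the two-sided binary fading IC, Vahid *et al.* [12] found the capacity region for identically distributed links when the senders learn all the links, either instantaneously or with delay. For uninformed senders, Vahid, Maddah-Ali, Avestimehr and Zhu [13] considered independent links that are on with probability $p_d$ (direct) or $p_c$ (cross). They found the capacity region for $p_c\le p_d/(1+p_d)$ and for $p_c\ge p_d$. In the *moderate* regime between these thresholds, their inner and outer bounds leave a gap. Zhu and Shen [14] gave a further outer bound that is tight in many cases. To our knowledge, the capacity region has remained open.

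In this paper, we determine the capacity region for arbitrary link statistics. We also allow the two senders to have arbitrary and different side information about the links, and to share a common message.

We follow the method of [7], with one obstacle to overcome. In [7], the interference is a function of the input, and that function serves as the public layer. Here a sender need not know which of its symbols will interfere. We therefore regard the entropy of an erased codeword as a function of the erasure probabilities, and bound it by an affine function that is exact at the cross link. The intercept becomes the rate of the public layer, and the slope becomes the density of the private layer. In this way every good code yields a cascaded superposition code with the same rates.

Section II gives the model and three lemmas. Section III states and proves the capacity theorem. Section IV evaluates the region in two special cases, and Section V concludes.

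*Notations:* Sequences of length $n$ are written in bold. For a binary sequence $\mathbf B$, $\mathbf X[\mathbf B]$ lists the symbols of $\mathbf X$ at the positions where $B_i=1$. We write $\bar t=3-t$, $x^+=\max\{x,0\}$ and $x\vee y=\max\{x,y\}$. Logarithms are to the base $q$, the size of the input alphabet.

## II. CHANNEL MODELS AND PRELIMINARIES

### A. Erasure Interference Channel with Distributed State Information

The inputs $X_1,X_2$ lie in a finite field $\mathbb F_q$. The channel state is $S=(G_1,G_2,T_1,T_2)$. Here $G_t$ is a matrix over $\mathbb F_q$ with two columns $g_{t1},g_{t2}$, and $T_t\in\mathcal T_t$ is the side information of sender $t$. The state has an arbitrary distribution on a finite set, and is i.i.d. over time. We assume that every element of $\mathcal T_t$ has positive probability. Receiver $t$ observes

$$Y_t=g_{t1}X_1+g_{t2}X_2,\qquad t=1,2, \tag{1}$$

together with $(G_t,T_1,T_2)$. The channel of [13] is the case in which $q=2$, the $g_{tk}$ are independent Bernoulli scalars, and $T_1,T_2$ are constant.

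The messages $W_0,W_1,W_2$ are uniform, mutually independent, and independent of the states. Sender $t$ transmits $\mathbf X_t=f_t(W_0,W_t,\mathbf T_t)$, and receiver $t$ estimates $(W_0,W_t)$. A triple $(R_0,R_1,R_2)$ is achievable if there are codes with at least these rates whose average error probabilities vanish as $n\to\infty$. The capacity region is the closure of the set of achievable triples.

Three indicators describe the state at receiver $t$:

- $D_t=1$ if $g_{tt}\ne0$, i.e., the direct link is on;
- $C_t=1$ if $g_{t\bar t}\neq0$, i.e., the incoming cross link is on;
- $K_t=1$ if both columns are non-zero and parallel, i.e., there is a collision.

Select the direct column when $\xi=1$ and the cross column when $\xi'=1$. The selected columns have rank

$$\rho_t(\xi,\xi')=D_t\xi+C_t\xi'-K_t\xi\xi'. \tag{2}$$

### B. Entropy of an Erased Codeword

A *profile* of sender $t$ is a function $p:\mathcal T_t\to[0,1]$. Profiles are compared pointwise, and we set $\langle x,p\rangle=\mathbb E[x(T_t)p(T_t)]$.

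Fix a code and a profile $p$. Given $\mathbf T_t$ and the messages, draw independent bits $B_i$ with $P(B_i=1)=p(T_{ti})$, and define

$$F_t(p)=\tfrac1n H(\mathbf X_t[\mathbf B]\mid \mathbf B,W_0,\mathbf T_t).$$

*Lemma 1:* $F_t$ is continuous and $F_t(0)=0$. Moreover, there is a map $\phi_t$ from profiles to profiles such that $p\le p'$ implies $\phi_t(p')\le\phi_t(p)$ and

$$\langle\phi_t(p'),p'-p\rangle\le F_t(p')-F_t(p)\le\langle\phi_t(p),p'-p\rangle. \tag{3}$$

In particular, $F_t$ is non-decreasing and $F_t(p)\le\langle1,p\rangle$.

*Remark 1:* Lemma 1 is standard, and a proof is included in the appendix. The map $\phi_t$ is an extrinsic information transfer function [15], and $F_t$ is an average of multilinear extensions of submodular functions [16]. When $T_t$ is constant, $F_t$ is concave, which is essentially the conditional entropy leakage lemma of [13].

*Lemma 2:* Let $\mathbf L$ be an i.i.d. sequence independent of the messages and states, and let $B_i\in\{0,1\}$ be a fixed function of $(S_i,L_i)$. Then

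$$H(\mathbf X_t[\mathbf B]\mid W_0,\mathbf S,\mathbf L)=nF_t(p),\qquad\text{where } p(\tau)=\mathbb E[B\mid T_t=\tau].$$

*Proof:* The codeword is a function of $(W_0,W_t,\mathbf T_t)$, and the messages are independent of $(\mathbf S,\mathbf L)$. Hence the entropy given $W_0$ and a realization of $(\mathbf S,\mathbf L)$ depends on that realization only through $(\mathbf T_t,\mathbf B)$. Given $\mathbf T_t$, the $B_i$ are independent with means $p(T_{ti})$. ∎

In general $F_t$ is not concave. For example, a uniform symbol sent in two slots with side information $\tau\neq\tau'$ contributes $p(\tau)+p(\tau')-p(\tau)p(\tau')$ to the entropy. The next lemma provides a substitute for the tangent plane.

*Lemma 3:* Let $a,p,c$ be profiles of sender $t$ with $a\le p$. There is a profile $\gamma$ such that

$$F_t(z)\le F_t(c)+\langle\gamma,z-c\rangle\quad\text{for }z=a,\text{ for }z=p,\text{ and for every profile }z\le c. \tag{4}$$

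*Proof:* We drop the index $t$. Partition $\mathcal T$ into $\mathcal T'=\{c\le a\}$, $\mathcal T''=\{a<c\le p\}$ and $\mathcal T'''=\{p<c\}$. Let $\gamma$ equal $\phi(c)$ on $\mathcal T'$, $\phi(a\vee c)$ on $\mathcal T''$, and $0$ on $\mathcal T'''$.

Since $\phi(a\vee c)\le\phi(c)$, we have $\gamma\le\phi(c)$ everywhere. The left inequality in (3) then gives (4) for every $z\le c$.

The difference $a\vee c-c$ is supported on $\mathcal T'$, so (3) gives

$$F(a\vee c)\le F(c)+\langle\gamma,a\vee c-c\rangle. \tag{5}$$

The difference $a\vee c-a$ is supported on $\mathcal T''\cup\mathcal T'''$, where $\gamma\le\phi(a\vee c)$. Hence $F(a)\le F(a\vee c)-\langle\gamma,a\vee c-a\rangle$. Together with (5), this gives (4) for $z=a$.

Finally, $p\vee c-a\vee c$ is supported on $\mathcal T'\cup\mathcal T''$, where $\gamma\ge\phi(a\vee c)$. By (3) and (5),

$$F(p)\le F(p\vee c)\le F(a\vee c)+\langle\gamma,p\vee c-a\vee c\rangle\le F(c)+\langle\gamma,p\vee c-c\rangle .$$

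The last inner product equals $\langle\gamma,p-c\rangle$, because $\gamma$ vanishes wherever $p<c$. ∎

## III. GENERAL ERASURE INTERFERENCE CHANNEL

### A. The Capacity Region

For a profile $x$ of sender $t$ and a profile $y$ of sender $\bar t$, define

$$m_t(x,y)=\mathbb E\Big[D_t\,x(T_t)+C_t\,y(T_{\bar t})-K_t\big(x(T_t)+y(T_{\bar t})-1\big)^+\Big]. \tag{6}$$

This function is concave, and non-decreasing in each argument. Given profiles $\gamma_1,\gamma_2$ of the two senders, put $e_t=\mathbb E[C_t\gamma_{\bar t}(T_{\bar t})]$ and

$$I_{t1}=m_t(\gamma_t,\gamma_{\bar t})-e_t,\qquad I_{t2}=m_t(1,\gamma_{\bar t})-e_t,$$

$$I_{t3}=m_t(\gamma_t,1)-e_t,\qquad I_{t4}=m_t(1,1)-e_t.$$

Let $\mathcal R(\gamma_1,\gamma_2)$ be the set of non-negative triples $(R_0,R_1,R_2)$ for which there exist $r_1,r_2\ge0$ satisfying, for $t=1,2$,

$$R_t-r_t\le I_{t1}, \tag{7}$$

$$R_t\le I_{t2}, \tag{8}$$

$$R_t-r_t+r_{\bar t}\le I_{t3}, \tag{9}$$

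$$R_0+R_t+r_{\bar t}\le I_{t4}. \tag{10}$$

*Theorem 1:* The capacity region of the channel (1) is $\mathcal R=\bigcup_{\gamma_1,\gamma_2}\mathcal R(\gamma_1,\gamma_2)$.

*Remark 2:* The proof occupies Section III-C. The encoders constructed there use only the current value of $T_t$, whereas the converse lets sender $t$ know $\mathbf T_t$ in advance. Causal and non-causal side information therefore give the same region.

*Remark 3:* Inequalities (7)–(10) have the form of those in [7, Theorem 1], with $r_t$ as the public rate. The number $\gamma_t(\tau)$ is the probability that sender $t$ adds a private symbol when it observes $\tau$. In particular, Han–Kobayashi coding with coded time sharing is optimal when $R_0=0$ and the senders are uninformed.

*Remark 4:* Each $I_{tk}$ is concave and piecewise linear in $(\gamma_1,\gamma_2)$, and (10) bounds $r_1,r_2$. Thus $\mathcal R$ is the projection of a polytope. It is closed and convex, and its boundary can be found by linear programming.

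### B. An Explicit Description of the Capacity Region

*Theorem 2:* $\mathcal R(\gamma_1,\gamma_2)$ consists of the non-negative triples such that, for $t=1,2$,

$$R_t\le I_{t2},\qquad R_0+R_t\le I_{t4},$$

$$R_1+R_2\le I_{13}+I_{23},$$

$$R_0+R_1+R_2\le I_{t1}+I_{\bar t4},$$

$$R_0+2R_t+R_{\bar t}\le I_{t1}+I_{t4}+I_{\bar t3}.$$

*Proof:* Put $\ell_t=(R_t-I_{t1})^+$ and $h_t=I_{\bar t4}-R_0-R_{\bar t}$. Apart from (8), the constraints say that

$$\ell_t\le r_t\le h_t,\qquad R_1-I_{13}\le r_1-r_2\le I_{23}-R_2 .$$

They can be met if and only if $R_1+R_2\le I_{13}+I_{23}$ and, for both $t$, $\ell_t\le h_t$ and $R_t-I_{t3}\le h_t-\ell_{\bar t}$. Expanding the positive parts gives the listed inequalities, together with $R_0+R_1+R_2\le I_{t3}+I_{\bar t4}$. The latter is redundant because $I_{t1}\le I_{t3}$. ∎

### C. The Proof of Theorem 1

*Proof:* 1) **Achievability**: Suppose that (7)–(10) hold, and fix $\delta>0$. Split $W_t$ into a public part $j_t$ of nominal rate $\min\{R_t,r_t\}$ and a private part $k_t$ of nominal rate $(R_t-r_t)^+$. The common message $w_0$ has nominal rate $R_0$. A message of nominal rate $x$ takes $\max\{1,\lfloor q^{n(x-\delta)}\rfloor\}$ values.

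[**Codebook Generation**.] For each $t$, draw a word $\mathbf u_t(w_0,j_t)$ for every $(w_0,j_t)$, and a word $\mathbf v_t(w_0,j_t,k_t)$ for every $(w_0,j_t,k_t)$. All words are independent and uniform on $\mathbb F_q^n$. Also draw $Q_1,\dots,Q_n$ independently and uniformly from $[0,1)$. The words and $\mathbf Q$ form the codebook, which all terminals know.

[**Encoding & Transmission**.] Define

$$A_{1i}=\mathbf 1\{Q_i<\gamma_1(T_{1i})\},\qquad A_{2i}=\mathbf 1\{Q_i\ge1-\gamma_2(T_{2i})\}.$$

Sender $t$ transmits

$$x_{ti}(w_0,j_t,k_t)=u_{ti}(w_0,j_t)+A_{ti}\,v_{ti}(w_0,j_t,k_t).$$

The two senders use opposite ends of the unit interval. Given the state, $A_t$ therefore has mean $\gamma_t(T_t)$, and $A_1A_2$ has mean $(\gamma_1(T_1)+\gamma_2(T_2)-1)^+$.

[**Decoding**.] Receiver 1 calls $(w_0,j_1,k_1,j_2)$ *consistent* if, for every $i$,

$$Y_{1i}-g_{11,i}\,x_{1i}(w_0,j_1,k_1)-g_{12,i}\,u_{2i}(w_0,j_2)\in\operatorname{span}(A_{2i}\,g_{12,i}). \tag{11}$$

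It outputs the first three entries of any consistent tuple. Receiver 2 proceeds symmetrically.

[**Analysis of the Probability of Decoding Error**.] The transmitted tuple is consistent. Consider a tuple in which $(w_0,j_1,k_1)$ is wrong, and define two indicator sequences:

- $\xi_i=1$ if $(w_0,j_1)$ is wrong, and $\xi_i=A_{1i}$ otherwise;
- $\xi'_i=1$ if $(w_0,j_2)$ is wrong, and $\xi'_i=A_{2i}$ otherwise.

Condition on $(\mathbf S,\mathbf Q)$. The difference between the true and the candidate $x_{1i}$ is uniform if $\xi_i=1$, and zero otherwise. The difference between the true and the candidate $u_{2i}$ is uniform if $(w_0,j_2)$ is wrong, and zero otherwise. All these differences are independent.

Modulo $\operatorname{span}(A_{2i}g_{12,i})$, the left side of (11) is thus uniform on a space of dimension

$$\Delta_i=\rho_1(\xi_i,\xi'_i)-\rho_1(0,A_{2i}),$$

where $\rho_1$ is evaluated at the state $S_i$. The tuple is consistent with probability $q^{-\sum_i\Delta_i}$. By (2) and (6), the four possible cases are as follows.

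| $(\xi,\xi')$ | $\mathbb E[\Delta]$ | Number of wrong tuples, at most |
|---|---|---|
| $(A_1,A_2)$ | $I_{11}$ | $q^{n(R_1-r_1-\delta)}$ |
| $(1,A_2)$ | $I_{12}$ | $q^{n(R_1-\delta)}$ |
| $(A_1,1)$ | $I_{13}$ | $q^{n(R_1-r_1+r_2-\delta)}$ |
| $(1,1)$ | $I_{14}$ | $q^{n(R_0+R_1+r_2-\delta)}$ |

The term $-\delta$ arises because a wrong message must have more than one possible value. In particular, the first and third cases do not occur unless $R_1>r_1$.

By the law of large numbers, with probability tending to one, $\sum_i\Delta_i\ge n(\mathbb E[\Delta]-\delta/2)$ in all four cases. On this event, (7)–(10) and the union bound give a conditional error probability of at most $4q^{-n\delta/2}$. The same holds at receiver 2, so some sequence of fixed codebooks has vanishing error probabilities. Letting $\delta\to0$ shows that $\mathcal R$ lies in the capacity region.

2) **Converse**: Consider codes with vanishing error probabilities. Reveal $\mathbf S$ to both receivers. Fano's inequality gives, with $\epsilon_n\to0$,

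$$nR_t\le H(\mathbf Y_t|W_0,\mathbf S)-H(\mathbf Y_t|W_0,W_t,\mathbf S)+n\epsilon_n, \tag{12}$$

$$n(R_0+R_t)\le H(\mathbf Y_t|\mathbf S)-H(\mathbf Y_t|W_0,W_t,\mathbf S)+n\epsilon_n. \tag{13}$$

Let $c_t(\tau)=\mathbb E[C_{\bar t}\mid T_t=\tau]$ be the profile with which sender $t$ reaches the other receiver. As in [6], [7], the subtracted term is the entropy of the interference:

$$H(\mathbf Y_t|W_0,W_t,\mathbf S)\overset{(a)}{=}H(\mathbf X_{\bar t}[\mathbf C_t]\mid W_0,W_t,\mathbf S)\overset{(b)}{=}H(\mathbf X_{\bar t}[\mathbf C_t]\mid W_0,\mathbf S)\overset{(c)}{=}nF_{\bar t}(c_{\bar t}). \tag{14}$$

Here (a) holds because $\mathbf X_t$ is known and can be subtracted; (b) holds because $W_t$ and $\mathbf X_{\bar t}$ are independent given $(W_0,\mathbf S)$; and (c) is Lemma 2.

We next bound the output entropy. For a function $\lambda:\mathcal T_1\times\mathcal T_2\to[0,1]$, define

$$p_t^\lambda(\tau)=\mathbb E[D_t-K_t+K_t\lambda(T_1,T_2)\mid T_t=\tau],$$

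$$z_{\bar t}^\lambda(\tau)=\mathbb E[C_t-K_t+K_t\lambda(T_1,T_2)\mid T_{\bar t}=\tau].$$

These are profiles of senders $t$ and $\bar t$, respectively. They satisfy $p_t^0\le p_t^\lambda$ and $z_{\bar t}^\lambda\le c_{\bar t}$.

Let $L_i$ be uniform on $[0,1)$ as in Lemma 2, and put $J_i=\mathbf 1\{L_i<\lambda(T_{1i},T_{2i})\}$. We describe $Y_{ti}$ as follows.

- Without a collision, we give the input symbols whose links are on.
- In a collision with $J_i=1$, we give both input symbols.
- In a collision with $J_i=0$, we give $Y_{ti}$ itself, which takes at most $q$ values given the state.

This description determines $\mathbf Y_t$ given $(\mathbf S,\mathbf L)$. Subadditivity of entropy and Lemma 2 yield

$$\tfrac1nH(\mathbf Y_t|W_0,\mathbf S)\le F_t(p_t^\lambda)+F_{\bar t}(z_{\bar t}^\lambda)+\mathbb E\big[K_t(1-\lambda(T_1,T_2))\big]. \tag{15}$$

We now extract $\gamma_1,\gamma_2,r_1,r_2$ from the code. The best $\lambda$ depends on the slopes $\gamma_t$, while the slopes supplied by Lemma 3 depend on $\lambda$. We resolve this with a fixed point.

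Let $\Gamma_t(\lambda)$ be the set of profiles $\gamma$ that satisfy (4) with $(a,p,c)=(p_t^0,p_t^\lambda,c_t)$. It is convex, and it is non-empty by Lemma 3. Let $\Lambda(\gamma_1,\gamma_2)$ be the set of functions $\lambda$ that equal $1$ where $\gamma_1(\tau_1)+\gamma_2(\tau_2)<1$, and equal $0$ where this sum exceeds $1$. It is also non-empty and convex.

Since $F_t$ is continuous, the correspondence

$$(\gamma_1,\gamma_2,\lambda_1,\lambda_2)\mapsto\Gamma_1(\lambda_1)\times\Gamma_2(\lambda_2)\times\Lambda(\gamma_1,\gamma_2)\times\Lambda(\gamma_1,\gamma_2)$$

has a closed graph. Kakutani's theorem [17] states that a correspondence from a non-empty compact convex Euclidean set to itself has a fixed point if its graph is closed and its values are non-empty and convex.

Take such a fixed point, and set $r_t=F_t(c_t)-\langle\gamma_t,c_t\rangle$. Applying (4) at $z=0$ shows that $0\le r_t\le1$. We also have

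$$F_{\bar t}(c_{\bar t})=r_{\bar t}+e_t, \tag{16}$$

$$F_t(z)\le r_t+\langle\gamma_t,z\rangle\quad\text{for }z=p_t^0,\ z=p_t^{\lambda_t},\text{ and all }z\le c_t. \tag{17}$$

Four bounds follow. Inside expectations we omit the arguments $T_1,T_2$. First, (15) with $\lambda=\lambda_t$ gives

$$\begin{aligned}\tfrac1nH(\mathbf Y_t|W_0,\mathbf S)&\overset{(a)}{\le}r_1+r_2+\mathbb E\big[(D_t-K_t)\gamma_t+(C_t-K_t)\gamma_{\bar t}+K_t\big(\lambda_t(\gamma_1+\gamma_2)+1-\lambda_t\big)\big]\\&\overset{(b)}{=}r_1+r_2+m_t(\gamma_t,\gamma_{\bar t}).\end{aligned} \tag{18}$$

Here (a) uses (17) for both senders. Step (b) holds because $\lambda_t\in\Lambda(\gamma_1,\gamma_2)$, so the factor multiplying the last $K_t$ is $\min\{1,\gamma_1+\gamma_2\}$.

Second, take $\lambda=0$ in (15). Use $F_t(p_t^0)\le\mathbb E[D_t-K_t]$, and use (17) for sender $\bar t$. This gives

$$\tfrac1nH(\mathbf Y_t|W_0,\mathbf S)\le r_{\bar t}+\mathbb E[D_t+(C_t-K_t)\gamma_{\bar t}]=r_{\bar t}+m_t(1,\gamma_{\bar t}). \tag{19}$$

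Third, take $\lambda=0$ again. Use $F_{\bar t}(z_{\bar t}^0)\le\mathbb E[C_t-K_t]$, and use (17) for sender $t$. This gives

$$\tfrac1nH(\mathbf Y_t|W_0,\mathbf S)\le r_t+\mathbb E[(D_t-K_t)\gamma_t+C_t]=r_t+m_t(\gamma_t,1). \tag{20}$$

Fourth, $Y_t$ lies in the column space of $G_t$, so

$$\tfrac1nH(\mathbf Y_t|\mathbf S)\le\mathbb E[\rho_t(1,1)]=m_t(1,1). \tag{21}$$

By (14) and (16), the subtracted term in (12) and (13) is $n(r_{\bar t}+e_t)$. Substituting (18), (19) and (20) into (12) gives (7), (8) and (9), respectively. Substituting (21) into (13) gives (10). Each inequality holds up to an additive $\epsilon_n$.

The parameters $(\gamma_1,\gamma_2,r_1,r_2)$ depend on $n$ but lie in a fixed compact set. Passing to a convergent subsequence shows that $(R_0,R_1,R_2)\in\mathcal R$. Since $\mathcal R$ is closed, it contains the capacity region. ∎

## IV. SOME SPECIAL CASES OF THE ERASURE IC

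### A. Symmetric Channel with Uninformed Senders

Let $T_1,T_2$ be constant and $R_0=0$. Suppose that $\mathbb E[D_t]=d$, $\mathbb E[C_t]=c$ and $\mathbb E[K_t]=\kappa>0$ for both $t$. Put

$$\sigma=d+c-\kappa,\qquad u=d-c,\qquad v=\kappa-u,$$

and define

$$\theta=\begin{cases}-v/\kappa,&v\le0\quad\text{(weak interference)},\\ uv/\kappa^2,&u>0,\ v>0\quad\text{(moderate interference)},\\ 0,&u\le0\quad\text{(strong interference)}.\end{cases}$$

*Corollary 1:* The capacity region consists of the non-negative pairs satisfying

$$R_t\le d,\qquad(1+\theta)R_t+R_{\bar t}\le\sigma+\theta d,\qquad t=1,2. \tag{22}$$

*Proof:* The profiles are now scalars. Write $\omega=(\gamma_1+\gamma_2-1)^+$, and note that $\sigma=2c-v$. In Theorem 2, the bound $R_t\le I_{t4}$ is redundant because $I_{t4}-I_{t2}=(c-\kappa)(1-\gamma_{\bar t})\ge0$. The remaining bounds are

$$R_t\le d-\kappa\gamma_{\bar t}, \tag{23}$$

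$$R_1+R_2\le2c-v(\gamma_1+\gamma_2), \tag{24}$$

$$R_1+R_2\le\sigma+u\gamma_t-\kappa\omega, \tag{25}$$

$$2R_t+R_{\bar t}\le\sigma+c+u\gamma_t-v\gamma_{\bar t}-\kappa\omega. \tag{26}$$

We first show that they imply (22). The bound $R_t\le d$ follows from (23). By symmetry, it suffices to derive the second bound for $t=1$.

- Under strong interference, (25) gives $R_1+R_2\le\sigma$.
- Under weak interference, (24) and $\gamma_1\le1$ give $R_1+R_2\le\sigma+\theta\kappa\gamma_2$. Add $\theta$ times (23) with $t=1$.
- Under moderate interference, drop the terms $-\kappa\omega$. Add (24), (25) with $t=2$, and (26) with $t=1$, using the weights $u^2/\kappa^2$, $v/\kappa$ and $uv/\kappa^2$. The weights sum to one, and both $\gamma_1$ and $\gamma_2$ cancel. The constant term is $\sigma+\theta u+\theta c=\sigma+\theta d$.

We now show that every point of (22) is attained. Under strong interference, take $\gamma_1=\gamma_2=0$. Since $d\le c$, the bounds (23)–(26) then reduce to (22).

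Otherwise $c<d$, and by convexity it suffices to attain the two corner points and the symmetric point. The corner $(d,c-\kappa)$ satisfies (23)–(26) with $(\gamma_1,\gamma_2)=(1,0)$, and the other corner follows by symmetry.

For the symmetric point, take $\gamma_1=\gamma_2=\gamma^*$ and $R_1=R_2=c-v\gamma^*$. Here $\gamma^*=1$ under weak interference, and $\gamma^*=v/(\kappa+v)<1/2$ under moderate interference. Then (24)–(26) hold with equality, and (23) holds with slack $u(1-\gamma^*)$. Every inequality used above to derive the second bound in (22) is tight, so this point lies on both slanted boundaries. ∎

*Remark 5:* For the channel of [13], we have $d=p_d$, $c=p_c$ and $\kappa=p_dp_c$. In the moderate regime $p_d/(1+p_d)<p_c<p_d$, the sum capacity is therefore

$$p_d+p_c-p_dp_c+\frac{(p_d-p_c)(p_dp_c+p_c-p_d)}{2p_dp_c+p_c-p_d}.$$

Han–Kobayashi coding with time sharing was already proposed for this regime in [13], and we claim no novelty for the achievability of the symmetric point. The contribution of Corollary 1 is a matching description of the entire boundary.

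### B. Senders That Know Their Own Cross Links

*Corollary 2:* Suppose that $C_{\bar t}$ is a function of $T_t$ for $t=1,2$. Then the capacity region is $\mathcal R(\gamma_1',\gamma_2')$, where $\gamma'_t(T_t)=1-C_{\bar t}$. It coincides with the capacity region when both senders know $(\mathbf G_1,\mathbf G_2)$ in advance.

*Proof:* Let (7)–(10) hold for some $(\gamma_1,\gamma_2,r_1,r_2)$, and put $r_t'=r_t+e_{\bar t}$. We have $\gamma_t\le\gamma'_t+C_{\bar t}\gamma_t$. The integrand in (6) is non-decreasing, with slope at most one in each of $x$ and $y$. Hence

$$m_t(\gamma_t,y)\le m_t(\gamma_t',y)+e_{\bar t},\qquad m_t(x,\gamma_{\bar t})\le m_t(x,\gamma'_{\bar t})+e_t.$$

The new profiles have $e'_t=0$. Substitution shows that (7)–(10) hold for $(\gamma'_1,\gamma'_2,r'_1,r'_2)$.

The region $\mathcal R(\gamma'_1,\gamma'_2)$ depends only on the distribution of $(G_1,G_2)$. The choice $T_1=T_2=(G_1,G_2)$ also satisfies the hypothesis, which proves the last claim. ∎

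*Remark 6:* For four independent Bernoulli$(p)$ links and $R_0=0$, this region is given by $R_t\le p$ and $R_1+R_2\le3p-2p^2$. It was obtained in [12] with all the links known to both senders. One local bit per channel use is enough to attain it.

## V. CONCLUSIONS

We have found the capacity region of the two-user erasure interference channel for arbitrary link statistics, arbitrary side information at the two senders, and an optional common message. Cascaded superposition coding is optimal throughout, including the moderate regime left open in [13]. The converse extends the deterministic argument of [6], [7] by reading the public rate and the private density off an affine bound on the entropy of an erased codeword.

The proof relies on each input being a single field symbol, so that a collision is described by the overlap of two activity patterns. It does not settle the multi-layer erasure model of [14] or the Gaussian fading channel.

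## APPENDIX
### PROOF OF LEMMA 1

We drop the index $t$. Fix a realization $\boldsymbol\tau$ of the side information, and let $\pi_i=p(\tau_i)$. The corresponding contribution to $nF(p)$ is

$$\sum_{\mathbf b\in\{0,1\}^n}\ \prod_{i=1}^n\pi_i^{b_i}(1-\pi_i)^{1-b_i}\;H(\mathbf X[\mathbf b]\mid W_0,\mathbf T=\boldsymbol\tau).$$

This is a polynomial that vanishes at $p=0$. By the chain rule, its derivative with respect to $\pi_i$ is

$$\eta_i(p,\boldsymbol\tau)=H\big(X_i\mid\mathbf X[\mathbf B^{(i)}],\mathbf B^{(i)},W_0,\mathbf T=\boldsymbol\tau\big)\in[0,1],$$

where $\mathbf B^{(i)}$ is $\mathbf B$ with its $i$th entry set to zero.

If $p\le p'$, the two sequences of bits can be coupled so that $\mathbf B\le\mathbf B'$. Since conditioning does not increase entropy, $\eta_i(p',\boldsymbol\tau)\le\eta_i(p,\boldsymbol\tau)$. Define

$$\phi(p)(\tau)=\frac1n\sum_{i=1}^n\mathbb E[\eta_i(p,\mathbf T)\mid T_i=\tau].$$

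Then $\phi(p)$ is a profile, it is non-increasing in $p$, and $\partial F/\partial p(\tau)=P(T=\tau)\,\phi(p)(\tau)$. Consequently,

$$F(p')-F(p)=\int_0^1\big\langle\phi(p+s(p'-p)),\,p'-p\big\rangle\,ds .$$

The monotonicity of $\phi$ now gives (3). ∎
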